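\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PSH}{PSH}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Log discrepancies and the regularity of geodesic rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the weak geodesic ray of an analytic test configuration is $C^{1,1}$ with exponentially growing norm. This happens exactly when its singularities are cut out by valuations of bounded log discrepancy, and it already follows from an exponential bound on a H\"older norm of the ray or on an $L^p$ norm of its volume form. When $c_1(X)$ is nef, the best bound on the log discrepancies equals the growth rate of the volume form. We also show that the ray of a filtration can be discontinuous, and that without a growth condition $C^{1,1}$ regularity depends on the starting point.
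\end{abstract}

\section{Introduction}

Let $\mathcal H$ be the space of K\"ahler potentials on a compact K\"ahler manifold $(X,\omega)$ of dimension $n$, and let $\PSH$ be the set of $\omega$-plurisubharmonic functions, including the constant $-\infty$. We write $\chi\preceq\chi'$ if $\chi\le\chi'+C$ for some constant $C$. Ross and Witt Nystr\"om \cite{RWN} found a general way to produce weak geodesic rays from singularities. One starts with $\phi\in\mathcal H$ and a \emph{test curve}, that is, a concave map $\lambda\mapsto\psi_\lambda\in\PSH$ which equals a fixed bounded potential for $\lambda\ll0$ and is identically $-\infty$ for $\lambda\gg0$. Its critical value is $\lambda_c=\inf\{\lambda:\psi_\lambda\equiv-\infty\}$. One then forms the \emph{maximal envelope} and its Legendre transform,
\[
\phi_\lambda={\sup}^*\{\chi\in\PSH:\chi\le\phi,\ \chi\preceq\psi_\lambda\},\qquad
\widehat\phi_t={\sup_\lambda}^*\{\phi_\lambda+t\lambda\}\quad(t\ge0),
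\]
where the star is upper semicontinuous regularization. The main theorem of \cite{RWN} says that $\widehat\phi_t$ is a weak geodesic ray of bounded potentials emanating from $\phi$. It was proved there for ample classes and test curves with small unbounded locus. Darvas-Di Nezza-Lu \cite{DDL} removed both restrictions; see \cite{Dar,DX,Xia} for the converse and further extensions.

Ross and Witt Nystr\"om ask in \cite{RWN} whether these rays are more than bounded. For rays of algebraic test configurations, Phong-Sturm \cite{PS} proved $C^{1,\alpha}$ regularity, and Chu-Tosatti-Weinkove \cite{CTW} obtained the optimal $C^{1,1}$ regularity, also in the K\"ahler setting (see \cite{McC} for envelopes with analytic singularities). For exponentially H\"older continuous test curves on a line bundle, it is shown in \cite{RWN2} that each $\widehat\phi_t$ is $C^{1,1}$ on $X$, and $C^{1,1}$ regularity in $t$ is predicted. Darvas-Lu \cite{DL} approximate rays of finite K-energy slope by rays with bounded Laplacian. In this paper we give a condition for regularity that is both necessary and sufficient.\medskip

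Recall that a divisorial valuation $v=b\,\nu_E$ is a positive multiple of the generic Lelong number along a prime divisor $E$ over $X$. Its log discrepancy is $A_X(v)=bA_E$, where $A_E-1$ is the order of vanishing of the Jacobian along $E$. We call a family $(v_i,c_i)_{i\in I}$ of divisorial valuations and real numbers a \emph{presentation} of the test curve if, for all $\lambda<\lambda_c$ and $\chi\in\PSH$,
\begin{equation}\label{pres}
\chi\preceq\phi_\lambda\iff v_i(\chi)\ge\lambda-c_i\ \text{ for all }i\in I.
\end{equation}
The \emph{discrepancy} of the test curve is
\[
\cA:=\inf_{\text{presentations}}\ \sup_{i\in I}A_X(v_i)\in[0,\infty],
\]
with $\cA=\infty$ if there is no presentation. Changing $\phi$ changes $\phi_\lambda$ by a bounded amount. Thus $\cA$ depends only on the singularity types $[\psi_\lambda]$, which is to say on the \emph{analytic test configuration}.

Write $MA(\chi)=(\omega+dd^c\chi)^n$ and $F_t=MA(\widehat\phi_t)/MA(\phi)$. Norms of $F_t$ are taken to be infinite if this density does not exist.

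\begin{theorem}\label{main1}
For any test curve and any $\phi\in\mathcal H$ the following are equivalent.
\begin{enumerate}
\item[(i)] The discrepancy $\cA$ is finite.
\item[(ii)] There is a $C$ such that, for every $T>0$, the function $(x,t)\mapsto\widehat\phi_t(x)$ is $C^{1,1}$ on $X\times[0,T]$ with norm at most $Ce^{CT}$.
\item[(iii)] $\liminf_{t\to\infty}t^{-1}\log\|\widehat\phi_t\|_{C^\alpha(X)}<\infty$ for some $\alpha\in(0,1)$.
\item[(iv)] $\liminf_{t\to\infty}t^{-1}\log\|F_t\|_{L^p(X)}<\infty$ for some $p>1$.
\end{enumerate}
Moreover, these conditions hold whenever $\widehat\psi_t={\sup}^*_\lambda\{\psi_\lambda+t\lambda\}$ satisfies (iii).
\end{theorem}

So along a ray, an exponential bound on the volume form at a sequence of times forces an exponential bound on the full real Hessian at all times. The last sentence of the theorem applies to exponentially H\"older continuous test curves, and gives the regularity in $t$ predicted in \cite{RWN2}.

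The discrepancy also controls the rate of growth.

\begin{theorem}\label{main2}
Choose $\Lambda>0$ such that $\psi_{\lambda_c-\Lambda}$ is bounded.
\begin{enumerate}
\item[(i)] There are $B,C$ depending only on $(X,\omega+dd^c\phi)$ such that, if $\cA<\infty$,
\[
\|\nabla^2(\widehat\phi_t-\phi)\|_{L^\infty(X)}\le C(1+\kappa t)e^{\kappa t},\qquad\kappa=\cA+B\Lambda.
\]
\item[(ii)] If $\beta\ge0$ and $c_1(X)+\beta[\omega]$ is nef, then for $1<p\le\infty$
\[
\cA\le\liminf_{t\to\infty}\frac{\log\|F_t\|_{L^p}}{(1-1/p)t}\le\limsup_{t\to\infty}\frac{\log\|F_t\|_{L^p}}{(1-1/p)t}\le\cA+\beta\Lambda.
\]
In particular, if $c_1(X)$ is nef then the limit exists and equals $\cA$, for every test curve.
\end{enumerate}
\end{theorem}

The equality can fail when $c_1(X)$ is not nef (Example \ref{hirz}). It may be compared with the formula for the slope of the entropy along a maximal ray \cite{Li,BJ,DZ}, which involves an average of log discrepancies where we find a supremum.\medskip

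Suppose now that $\omega$ is the curvature of an ample line bundle $L$. A test curve and a ray are attached in \cite{RWN} to any bounded multiplicative filtration of $\bigoplus_kH^0(kL)$. The next result allows arbitrary nontrivial real valuations on the function field, with the log discrepancy of Jonsson-Musta\c t\u a \cite{JM}, and requires no finite generation.

\begin{theorem}\label{main3}
Let $(v_i,c_i)_{i\in I}$ be a nonempty family of valuations and real numbers with $A:=\sup A_X(v_i)<\infty$ and $\inf c_i>-\infty$. Then the filtration
\begin{equation}\label{filt}
\mathcal F_\lambda H^0(kL)=\{s:v_i(s)+kc_i\ge\lambda\text{ for all }i\}
\end{equation}
has discrepancy $\cA\le A$, so its ray is $C^{1,1}$. For a single valuation $v$ we have $\cA=A_X(v)$.
\end{theorem}

Thus on a Fano manifold, the supremum of the volume form along the ray of $v$ grows like $e^{(A_X(v)+o(1))t}$.

One might hope for two stronger statements: that the ray of every filtration is regular, and that the growth condition can be dropped from Theorem \ref{main1}(ii). Both are false.

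\begin{theorem}\label{main4}\
\begin{enumerate}
\item[(i)] There is a bounded multiplicative filtration on $(\mathbb P^2,\mathcal O(1))$ whose ray from the Fubini-Study metric is discontinuous at every time $t>0$.
\item[(ii)] There are a test curve on $\mathbb P^1$ and $\phi,\phi'\in\mathcal H$ such that the ray from $\phi$ is $C^{1,1}$ on $\mathbb P^1\times[0,T]$ for all $T$, while the ray from $\phi'$ is not $C^{1,1}$ at any time $t>0$.
\end{enumerate}
\end{theorem}

Hence $C^{1,1}$ regularity by itself is not a property of the analytic test configuration.\medskip

Both upper bounds in Theorem \ref{main2} come from one argument. We construct a subgeodesic that behaves like $\widehat\phi_t+\eps\log Q_t$, where $Q_t$ is the Hessian or the volume form. We show that this perturbation lowers each valuation $v$ by at most $\eps A_X(v)$. By \eqref{pres} the subgeodesic then lies below $\widehat\phi_t+\eps\cA t$, which bounds $Q_t$.

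For the Hessian we use a variant of the Kiselman-Demailly attenuation of singularities \cite{Kis,Dem94}, which was applied to envelopes by Berman-Demailly \cite{BD} and to rays in \cite{DL}. Our variant is built from the symmetric differences of Bedford-Taylor \cite{BT}, and is glued as in \cite{BK}. For the volume form we use Berman's zero temperature approximation \cite{Ber}, fibrewise as in \cite{CLP}. The converse passes through a property related to the tame weights of Boucksom-Favre-Jonsson \cite{BFJ}.\medskip

\noindent\textbf{Organization: } Section \ref{motiv} treats a model case and Section \ref{prelim} collects preliminary material. We estimate the second derivatives in Section \ref{second} and the volume form in Section \ref{volume}. The converse is in Section \ref{converse}, where Theorems \ref{main1} and \ref{main2} are proved. We then turn to filtrations and Theorem \ref{main3} in Section \ref{filtrations}, and to Theorem \ref{main4} in Section \ref{examples}.

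\section{Radial motivation}\label{motiv}

Take $\phi=|z|^2$ on a large disc in $\mathbb C$. The largest subharmonic function below $\phi$ with a pole $\nu\log|z|^2$ at the origin is $|z|^2+m_\nu(|z|^2)$, where
\begin{equation}\label{mnu}
m_\nu(y)=\begin{cases}\nu\log(y/\nu)+\nu-y&y<\nu,\\0&y\ge\nu.\end{cases}
\end{equation}
Let $\nu$ be a convex function of $\lambda\in[0,1]$. If $\nu=\lambda/b$, the singularities are presented by the valuation $b\ord_0$, which has log discrepancy $b$. Maximizing over $\lambda$ gives $\widehat\phi_t=e^{bt}|z|^2$ near the origin.

If instead $\nu=\lambda^2$, a presentation needs the tangent lines of $\nu$. These give the valuations $(2\lambda)^{-1}\ord_0$, whose log discrepancies are unbounded. The choice $\lambda=t/(2|\log|z|^2|)$ shows that $\widehat\phi_t\ge t^2/(4|\log|z|^2|)$ near the origin. As $\widehat\phi_t(0)=0$, this ray is not H\"older continuous for any $t>0$.

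\section{Preliminary Material}\label{prelim}

\subsection{Rays and subgeodesics}

We put $dd^c=\frac i{2\pi}\partial\bar\partial$. After replacing $\omega$ by $\omega+dd^c\phi$, translating $\lambda$ and subtracting a constant from the test curve, we may assume until the end of Section \ref{converse} that
\[
\phi=0,\qquad\psi_\lambda\le0,\qquad\psi_0\text{ is bounded},\qquad\lambda_c=\Lambda>0.
\]
We write $u_t=\widehat\phi_t$. The curve $\phi_\lambda$ is concave and decreasing, and vanishes for $\lambda\le0$. So only $\lambda\in[0,\Lambda]$ contribute to $u_t$, and
\[
u_0=0,\qquad0\le u_{t+s}-u_t\le\Lambda s\quad(s,t\ge0).
\]
A curve $w_t\in\PSH$, $t>0$, is a \emph{subgeodesic} if $(x,\zeta)\mapsto w_{\zeta+\bar\zeta}(x)$ is $\omega$-psh on $X\times\{\operatorname{Re}\zeta>0\}$. A bounded weak geodesic dominates every subgeodesic with smaller endpoints (see \cite[Section 2]{Survey}). Adding affine functions of $t$, we see that
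\begin{equation}\label{convex}
t\mapsto\sup_X(w_t-u_t)\ \text{ is convex for every subgeodesic }w_t.
\end{equation}

\begin{lemma}\label{dual}
Let $\chi\in\PSH$ with $\chi\le0$.
\begin{enumerate}
\item[(i)] If $\chi+t\lambda\le u_t+C$ along a sequence $t\to\infty$, for instance if $\chi\preceq\phi_\lambda$, then $\chi+t\lambda\le u_t$ for all $t$.
\item[(ii)] If $\chi+t\lambda\le u_t$ for all $t$, then $\chi\le\phi_\mu$ for all $\mu<\lambda$, and also for $\mu=\lambda$ if $\lambda<\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{convex}. For almost every $x$ we have $u_t(x)=\sup_\mu\{\phi_\mu(x)+t\mu\}$ for all rational $t\ge 0$, and hence for all $t\ge0$. Legendre duality then gives $\chi(x)\le\lim_{\mu\uparrow\lambda}\phi_\mu(x)$. If $\lambda<\Lambda$ this limit is $\phi_\lambda(x)$ almost everywhere, by concavity. Finally, an inequality between elements of $\PSH$ that holds almost everywhere holds everywhere.
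\end{proof}

The upper bounds will use a presentation only through the next lemma and Lemma \ref{shell}.

\begin{lemma}\label{compare}
Let $(v_i,c_i)$ be a presentation and $\delta>0$. Let $w_t\le\Lambda t$ be a subgeodesic of bounded potentials, and set $\chi_\lambda=\inf_{t>0}\{w_t-t\lambda\}$. If $v_i(\chi_\lambda)\ge\lambda-\delta-c_i$ for all $i$ and $\lambda$, then $w_t\le u_t+\delta t$.
\end{lemma}

\begin{proof}
By Kiselman's minimum principle \cite{Kis}, $\chi_\lambda\in\PSH$. Clearly $\chi_\lambda\le0$, and $\chi_\lambda\equiv-\infty$ for $\lambda>\Lambda$. For $\lambda\le\Lambda$ we get $\chi_\lambda\preceq\phi_{\lambda-\delta}$ from \eqref{pres}, so $\chi_\lambda+t\lambda\le u_t+\delta t$ by Lemma \ref{dual}. By convexity in $t$, the supremum of the left hand side over $\lambda$ is $w_t$.
\end{proof}

\subsection{Divisorial valuations}

Fix finitely many charts $z_k$, each defined near $\{|z_k|\le3\}$, whose unit balls cover $X$. Write $\omega=dd^cg_k$ on these charts, and set $U_k=\{|z_k|<2\}$.

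A prime divisor over $X$ is a prime divisor $E\subset Y$, where $\pi\colon Y\to X$ is a composition of blowups with smooth centres. We normalize $\nu_E$ by $\nu_E(\log|f|^2)=\ord_Ef$. Near a general point of $E$ choose coordinates $y$, defined near the closure of the unit polydisc $D$, with the following properties: $E=\{y_1=0\}$, the image $\pi(D)$ lies in some $\{|z_k|<1\}$, and the Jacobian of $\pi$ is $y_1^{A_E-1}$ times a unit.

If $\chi\in\PSH$, $\chi\le0$ and $\nu\le\nu_E(\chi)$, then $(\chi+g_k)\circ\pi-\nu\log|y_1|^2$ is psh. The maximum principle in $y_1$ gives
\begin{equation}\label{schwarz}
\chi\circ\pi\le\nu\log|y_1|^2+C\quad\text{on }D,
\end{equation}
with $C$ independent of $\chi$ and $\nu$. This bound passes to regularized suprema. In particular $\nu_E(\phi_\lambda)=\nu_E(\psi_\lambda)$.

\begin{lemma}\label{shell}
Let $(v,c)$ belong to a presentation, with $v=b\nu_E$. Set $\tau(y)=-b^{-1}\log|y_1|^2$. Then for all $t\ge0$,
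\[
u_t\circ\pi\le c\tau+\Lambda|t-\tau|+C\quad\text{on }D\setminus E.
\]
\end{lemma}

\begin{proof}
For $0\le\mu<\Lambda$ we have $v(\phi_\mu)\ge\mu-c$, so \eqref{schwarz} gives $\phi_\mu\circ\pi+t\mu\le c\tau+\mu(t-\tau)+C$. By monotonicity this also holds for $\mu=\Lambda$. Now take the regularized supremum over $\mu$.
\end{proof}

\subsection{Multiplier ideals}

Let $\chi\not\equiv-\infty$ be quasi-psh. The multiplier ideal $\mathcal I(m\chi)$ is the coherent ideal of germs $f$ with $|f|^2e^{-m\chi}$ locally integrable. Let $\chi^{(m)}$ be a function on $X$ that is locally $\frac1m\log\sum|f_j|^2+O(1)$, where the $f_j$ generate $\mathcal I(m\chi)$. Then $e^{m(\chi^{(m)}-\chi)}$ is integrable. Demailly's approximation theorem (see \cite{Dem,BFJ}) gives
\begin{equation}\label{demailly}
\chi\preceq\chi^{(m)},\qquad\nu_E(\chi)-\frac{A_E}m\le\nu_E(\chi^{(m)})\le\nu_E(\chi).
\end{equation}
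We need the following form of the valuative criterion of integrability from \cite{BFJ}.

\begin{lemma}\label{integrable}
Let $\chi,\psi\not\equiv-\infty$ be quasi-psh with $\nu_E(\chi)\ge\nu_E(\psi)-\eps A_E$ for all $E$, where $\eps>0$. Then $e^{(\chi-\psi)/\eps'}$ is integrable for every $\eps'>\eps$.
\end{lemma}

\begin{proof}
By \eqref{demailly}, $\nu_E(\chi^{(m)})-\nu_E(\psi^{(m)})\ge-(\eps+1/m)A_E$. Computing on a common log resolution, we see that $e^{(\chi^{(m)}-\psi^{(m)})/\sigma}$ is integrable for $\sigma>\eps+1/m$. Now
\[
\chi-\psi\le(\chi^{(m)}-\psi^{(m)})+(\psi^{(m)}-\psi)+C,
\]
so H\"older's inequality shows that $e^{(\chi-\psi)/(\sigma+1/m)}$ is integrable. For large $m$ we can take $\sigma=\eps'-1/m$.
\end{proof}

\section{Second order estimates}\label{second}

In this section and the next we fix $A>0$ and a presentation with $A_X(v_i)\le A$ for all $i$.

\subsection{Attenuation by symmetric differences}

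Let $f$ be a bounded function on $X$ and $x\in U_k$. For small $r,\eps>0$ define, using addition in the chart $z_k$,
\begin{align*}
S_kf(x,r)&=\sup_{|h|\le r,\ |q|\le r^2}\tfrac12\big(f(x+h+q)+f(x-h+q)\big),\\
I_k^\eps f(x)&=\inf_{0<r<\sqrt\eps}\big\{S_kf(x,r)+\eps\log(\eps/r^2)\big\}.
\end{align*}
Note that $f\le I^\eps_kf\le\sup f$. The purpose of the shift $q$ is to make these quantities almost independent of the chart.

\begin{lemma}\label{glue}
There are constants $B\ge1$ and $C_0$, depending only on $(X,\omega)$, and for small $\eps$ an operator $K^\eps$ on bounded functions, such that $|K^\eps f-I_k^\eps f|\le C_0\eps$ on $U_k$ and $K^\eps u_t/(1+B\eps)$ is a subgeodesic.
\end{lemma}

\begin{proof}
By Taylor's formula, a change of charts takes the two points $x\pm h+q$ to two points $x\pm h'+q'$ with $|h'|\le Nr$ and $|q'|\le N^2r^2$, for a fixed $N\ge1$. Hence $S_kf(x,r)\le S_lf(x,Nr)$, and so $|I^\eps_kf-I^\eps_lf|\le\eps\log N^2$ on $U_k\cap U_l$.

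Set $K_kf=I^\eps_k(f+g_k)-g_k$. Since $g_k$ is smooth and $r^2<\eps$, we have $|K_kf-I^\eps_kf|\le C\eps$. Therefore $|K_kf-K_lf|\le C_1\eps$, with $C_1>0$ independent of $f$ and $\eps$.

The function $W(x,\zeta)=u_{\zeta+\bar\zeta}(x)+g_k(x)$ is psh. For $\xi\in\mathbb C$,
\[
S_kW(x,\zeta,|\xi|)=\sup_{|h|,|q|\le1}\tfrac12\big(W(x+\xi h+\xi^2q,\zeta)+W(x-\xi h+\xi^2q,\zeta)\big).
\]
This is upper semicontinuous, because the parameters range over a compact set. So it is psh in $(x,\zeta,\xi)$. By the minimum principle, $K_ku_t+g_k$ is psh in $(x,\zeta)$.

Finally let
\[
K^\eps f(x)=\max_{k:\,x\in U_k}\{K_kf(x)-C_1\eps|z_k(x)|^2\}.
\]
Where $|z_k|^2>3$, the $k$-th term is smaller than any term with $|z_l|<1$. So $K^\eps u_t$ is locally a maximum of finitely many $(1+B\eps)\omega$-psh functions of $(x,\zeta)$, provided $B\omega\ge C_1dd^c|z_k|^2$ for all $k$.
\end{proof}

\begin{lemma}\label{readoff}
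Let $f\in\PSH$ be bounded and $R\ge0$. If $I^\eps_kf\le f+\eps R$ on $U_k$ for all small $\eps$, then $f$ is $C^{1,1}$ on $U_k$, with second derivatives bounded by $C(R+1)e^R$.
\end{lemma}

\begin{proof}
Given $x$ and $\eps$, choose $r<\sqrt\eps$ with
\[
\big(S_kf(x,r)-f(x)\big)+\eps\log(\eps/r^2)\le\eps(R+1).
\]
Both terms on the left are nonnegative. Hence $r^2\ge\eps e^{-R-1}$ and $S_kf(x,r)-f(x)\le\eps(R+1)$. Given a small $h$, we take $\eps=e^{R+1}|h|^2$ and obtain
\[
f(x+h)+f(x-h)-2f(x)\le2(R+1)e^{R+1}|h|^2.
\]
This bounds the distributional Hessian from above. Its trace is bounded from below as $f\in\PSH$, so the Hessian is bounded. Thus $f$ agrees almost everywhere with a $C^{1,1}$ function. Being the limit of its means over balls, it does so everywhere.
\end{proof}

\subsection{The Hessian in the directions of $X$}

\begin{proposition}\label{space}
With $\kappa=A+B\Lambda$ we have $\|u_t\|_{C^{1,1}(X)}\le C(1+\kappa t)e^{\kappa t}$, where $C$ depends only on $(X,\omega)$.
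\end{proposition}

\begin{proof}
Consider the subgeodesic $w_t=(K^\eps u_t-C_0\eps)/(1+B\eps)$. Since $u_t\ge0$ we have $w_t\le I^\eps_ku_t\le\Lambda t$ on $U_k$. We check the hypothesis of Lemma \ref{compare} with $\delta=A\eps$.

Let $(v,c)$ belong to the presentation, and use the notation of Lemma \ref{shell}. The constants $C'$ below may depend on $v$, $c$ and $\eps$. Take $y\in\frac12D$ with $y_1\ne0$ small, and put $t=\tau(y)$. On the ball $P$ with centre $y$ and radius $|y_1|/2$ the function $\tau-t$ is uniformly bounded. So $u_t\le ct+C'$ on $\pi(P)$.

On $P$ the map $\pi$ is a local biholomorphism, and $\|d\pi^{-1}\|\le C'|y_1|^{1-A_E}$ by Cramer's rule. Hence every segment from $\pi(y)$ of length less than $|y_1|^{A_E}/(2C')$ lifts to a path in $P$. So $\pi(P)$ contains the ball of that radius about $\pi(y)$. We choose $r=|y_1|^{A_E}/(6C')$ in the definition of $I^\eps_k$. As $-\log|y_1|^{2A_E}=A_X(v)t$, we get
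\[
w_t(\pi(y))\le I^\eps_ku_t(\pi(y))\le(c+\eps A)t+O(1),
\]
uniformly in $y$. Therefore
\[
\chi_\lambda(\pi(y))\le w_t(\pi(y))-t\lambda\le b^{-1}(\lambda-c-\eps A)\log|y_1|^2+O(1).
\]
This says that $v(\chi_\lambda)\ge\lambda-A\eps-c$.

Lemma \ref{compare} now gives $w_t\le u_t+A\eps t$, an inequality in which the constants $C'$ no longer appear. For fixed $t$ and all small $\eps$ it follows that
\[
I^\eps_ku_t\le(1+B\eps)(u_t+A\eps t)+2C_0\eps\le u_t+\eps(\kappa t+2C_0+1).
\]
Lemma \ref{readoff} bounds the second derivatives. The lower order terms are then controlled because $0\le u_t\le\kappa t$.
\end{proof}

\subsection{The time derivatives}

\begin{proposition}\label{time}
There is a constant $C$ with $0\le\ddot u_t\le C$ on $X\times(0,\infty)$, in the sense of distributions.
\end{proposition}

\begin{proof}
We first treat $t\le1/2$. Since $u_1$ is $C^{1,1}$, it is a uniform limit of potentials $f\in\mathcal H$ that are bounded in $C^2$: mollify in charts, patch by a partition of unity, and multiply by a constant slightly less than $1$. For such an $f$ and small $\delta>0$, Chen \cite{Chen} gives a smooth path $h_t\in\mathcal H$, $0\le t\le1$, with
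\[
\gamma\,\omega_h^n=\delta\omega^n,\qquad\gamma:=\ddot h-|\partial\dot h|^2_{\omega_h},\qquad h_0=0,\quad h_1=f.
\]
Here $\omega_h=\omega+dd^ch_t$. These paths converge uniformly to $u_t$ as $\delta\to0$ and $f\to u_1$. By the estimate of He \cite{He}, $|h|+|\nabla h|\le M$ and $\omega_h\le M\omega$, where $M$ depends on the endpoints only through their sup norms and upper bounds on their Laplacians. So $M$ is independent of $\delta$ and $f$, as are all constants below.

Locally write $\omega=dd^cg$, and let $H$ be the complex Hessian of $g+h$ in the variables $(z,\zeta)$. The equation reads $\det H=\delta\det(g_{i\bar j})$. Let $\mathcal L=H^{a\bar b}\partial_a\partial_{\bar b}$, let $V$ be the $(1,0)$-gradient of $\dot h$ for $\omega_h$, and set
\[
\Theta=\mathcal Lg=\operatorname{tr}_{\omega_h}\omega+|V|_\omega^2/\gamma.
\]
For a function $\eta$ of $t$ alone we have $\mathcal L\eta=\ddot\eta/\gamma$. Moreover
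\begin{equation}\label{identities}
\mathcal Lh=n+1-\Theta,\qquad\gamma\le\delta\Theta^n,\qquad\ddot h=\gamma+|V|^2_{\omega_h}\le M\gamma\Theta.
\end{equation}

At $t=0$ we use the usual barrier argument \cite{Guan,Chen}. Comparison with a subsolution gives $h\ge t^2-C_2t$. So $\rho=h+(C_2+1)t-t^2$ satisfies $t\le\rho\le Ct$, the upper bound coming from convexity of $h$. Considering separately $\Theta\ge2n+3$ and $\Theta<2n+3$, we see from \eqref{identities} that for small $\delta$
\[
\mathcal L\rho=n+1-\Theta-2/\gamma\le-(1+\Theta)/2.
\]
Take a coordinate ball $\{|z|\le1\}$ centred at a given point, and a constant real unit vector field $e$ on it. Differentiating the equation gives $|\mathcal L(\partial_eh)|\le C(1+\Theta)$. Hence for $N_1\gg N_2\gg1$ the functions
\[
\Psi=N_1\rho+N_2|z|^2\pm\partial_eh
\]
satisfy $\mathcal L\Psi<0$ on $\{|z|\le1\}\times[0,1]$, and are nonnegative on its boundary. So $\Psi\ge0$. Since $\Psi(0,0)=0$, we obtain $|\partial_e\dot h(0,0)|\le C$. At $t=0$ we have $\omega_h=\omega$ and $\gamma=\delta$, so $\ddot h\le C$ there.

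Differentiating the equation twice in $t$ gives $\mathcal L\ddot h=|\dot H|_H^2$. As $\partial_a\ddot h=\dot H_{a\bar\zeta}$ and $H_{\zeta\bar\zeta}=\ddot h$, Cauchy-Schwarz gives $|\partial\ddot h|_H^2\le\ddot h|\dot H|_H^2$. Thus $\mathcal L\log\ddot h\ge0$. If
\[
Q=\log\ddot h-h+2\log(1-t)
\]
has its maximum at an interior point, then there $\gamma(\Theta-n-1)\le2(1-t)^{-2}$. If $\Theta\ge2n+2$ this gives $\gamma\Theta\le4(1-t)^{-2}$, and otherwise $\gamma\Theta\le\delta(2n+2)^{n+1}$. By \eqref{identities}, $Q\le C$ in all cases. Passing to the limit, $u_t-Ct^2$ is concave for $t\in[0,1/2]$.

Now let $0<s<1/4$. By \eqref{convex} for the ray $u_{t+s}$, the function
\[
t\mapsto\sup_X\big(\tfrac12(u_t+u_{t+2s})-u_{t+s}\big)
\]
is convex. It is also continuous and bounded on $[0,\infty)$, so it is nonincreasing. Its value at $0$ is at most $Cs^2$, and the proposition follows.
\end{proof}

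\section{The volume form}\label{volume}

\begin{proposition}\label{density}
Let $dV$ be a smooth volume form with $\Ric(dV)\ge-\beta\omega$, where $\beta\ge0$. Then $MA(u_t)\le Ce^{(A+\beta\Lambda)t}dV$ for all $t$.
\end{proposition}

\begin{proof}
Fix a small $\eps>0$. For smooth $f$, the Aubin-Yau theorem gives a unique $w=w(f)\in\mathcal H$ with
\[
MA(w)=e^{(w-f)/\eps}dV.
\]
By the maximum principle, $f\mapsto w(f)$ is $1$-Lipschitz for the sup norm, and
\begin{equation}\label{maxpr}
\|w(f)-h\|_\infty\le\|f-h\|_\infty+\eps\|\log(MA(h)/dV)\|_\infty\quad\text{for }h\in\mathcal H.
\end{equation}
So $w(f)$ extends to continuous $f$, and both the equation and \eqref{maxpr} persist. Since $u$ is continuous by Proposition \ref{space}, we may set $w_t=w((1-\beta\eps)u_t)$. Taking $h=0$ in \eqref{maxpr} gives $w_t\le\Lambda t+C_3\eps$, with $C_3=\|\log(\omega^n/dV)\|_\infty$. Taking $h$ close to $u_t$ shows that $w_t\to u_t$ uniformly on $X$ as $\eps\to0$.

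We use the following theorem of Schumacher and P\u aun \cite{Sch,Pau}. Suppose $f(x,\zeta)$ is smooth and $\eta=\omega+\eps\Ric(dV)+dd^cf$ is semipositive on the product of $X$ with a disc. Then the fibrewise solution $w(f)$ is $\omega$-psh on this product. (Let $V$ be the lift of $\partial/\partial\zeta$ that is orthogonal to the fibres for $\omega+dd^cw$. Then $\gamma=(\omega+dd^cw)(V,\bar V)$ satisfies $\gamma-\eps\Delta\gamma=\eps|\bar\partial V|^2+\eta(V,\bar V)$ on each fibre, so $\gamma\ge0$.) For $f=(1-\beta\eps)u$ we have $\eta\ge(1-\beta\eps)(\omega+dd^cu)$. By Richberg's theorem, $u$ is a locally uniform limit of smooth $\omega$-psh functions of $(x,\zeta)$. Hence $w_t$ is a subgeodesic.

We apply Lemma \ref{compare} to $w_t-C_3\eps$. Suppose $\chi_\lambda\not\equiv-\infty$. Since $u_t\ge0$,
\[
\int_Xe^{(\chi_\lambda+t\lambda-u_t)/\eps}dV\le\int_XMA(w_t)=\int_X\omega^n.
\]
Let $(v,c)$ belong to the presentation. Let $\sigma_t$ be the probability measure on the shell $\{y\in D:t\le\tau\le t+1\}$ that is proportional to $|y_1|^{-2}$ times Lebesgue measure. On this shell $\pi^*dV\ge C^{-1}e^{-A_X(v)t}\sigma_t$, and $u_t\circ\pi\le ct+C$ by Lemma \ref{shell}. Jensen's inequality therefore gives
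\[
\int\chi_\lambda\circ\pi\,d\sigma_t+(\lambda-c)t-\eps A_X(v)t\le C.
\]
The generic Lelong number is the slope of such mean values, so the integral is $-v(\chi_\lambda)t+o(t)$. Thus $v(\chi_\lambda)\ge\lambda-A\eps-c$.

We conclude that $w_t\le u_t+A\eps t+C_3\eps$, and so
\[
MA(w_t)=e^{(w_t-u_t)/\eps+\beta u_t}dV\le e^{C_3+(A+\beta\Lambda)t}dV.
\]
Now let $\eps\to0$.
\end{proof}

\section{From regularity to valuations}\label{converse}

We no longer assume that a presentation exists.

\begin{definition}
Let $a>0$. The test curve is \emph{$a$-tame} if the following holds for all $\lambda<\lambda_c$, $\eps>0$ and $\chi\in\PSH$: if
\begin{equation}\label{tame}
\nu_E(\chi)\ge\nu_E(\psi_\lambda)-\eps A_E\quad\text{for all }E,
\end{equation}
then $\chi\preceq\phi_\mu$ for all $\mu<\lambda-a\eps$.
\end{definition}

\begin{proposition}\label{contract}
If the test curve is $a$-tame then $\cA\le a$.
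\end{proposition}

\begin{proof}
Fix $A>a$. Consider all pairs $(v,c)$ with $A_X(v)\le A$ and $v(\psi_\mu)\ge\mu-c$ for every $\mu<\Lambda$. We show that they form a presentation. The forward implication in \eqref{pres} is clear, since $v(\phi_\lambda)=v(\psi_\lambda)$.

For the other implication we may assume $0<\lambda<\Lambda$ and $\chi\le0$. Suppose $v(\chi)\ge\lambda-c$ for all our pairs, and set
\[
\eta=\inf\{\eta'\ge0:\chi\preceq\phi_{\lambda-\eta'}\}\le\lambda.
\]
Given $E$, the function $\nu(\mu)=\nu_E(\psi_\mu)$ is finite and convex, hence continuous, on $(-\infty,\Lambda)$. Let $s\ge0$ be its right derivative at $\lambda$.

If $s\ge A_E/A$, then by convexity $(\nu_E/s,\ \lambda-\nu(\lambda)/s)$ is one of our pairs. Hence $\nu_E(\chi)\ge\nu(\lambda)$. If $s<A_E/A$, then
\[
\nu_E(\chi)\ge\nu(\lambda-\eta)\ge\nu(\lambda)-\eta s\ge\nu(\lambda)-\frac\eta AA_E.
\]
So \eqref{tame} holds for every $\eps>\eta/A$. Tameness gives $\eta\le a\eta/A$, which forces $\eta=0$. By Lemma \ref{dual}(i), $\chi+t\mu\le u_t$ for all $\mu<\lambda$, and so also for $\mu=\lambda$. Lemma \ref{dual}(ii) then gives $\chi\le\phi_\lambda$.
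\end{proof}

\begin{proposition}\label{lower}
Let $M>0$, and let $t$ run through a sequence tending to infinity.
\begin{enumerate}
\item[(i)] If there are functions $f_t$ with $\widehat\psi_t\le f_t\le u_t$ and $\|f_t\|_{C^\alpha}\le e^{Mt}$, then $\cA\le2nM/\alpha$.
\item[(ii)] If $\|F_t\|_{L^p}\le e^{Mt}$ with $1<p\le\infty$, then $\cA\le M/(1-1/p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a$ exceed the stated bound. By Proposition \ref{contract} it is enough to prove $a$-tameness. We may assume $0\le\lambda<\Lambda$, $\chi\le0$ and $\chi\not\equiv-\infty$. After increasing $\eps$ by an arbitrarily small amount, Lemma \ref{integrable} lets us assume that $e^{(\chi-\psi_\lambda)/\eps}$ is integrable. Put $w_t=\chi+t(\lambda-a\eps)\le\Lambda t$. By Lemma \ref{dual} it suffices to show that $w_t\le u_t+C$ along our sequence.

In case (ii) set $f_t=u_t$. In both cases $f_t\ge\psi_\lambda+t\lambda$, so $\chi-\psi_\lambda>a\eps t$ on the set $Z_t=\{w_t>f_t\}$. Hence
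\[
\operatorname{vol}(Z_t)\le Ce^{-at}.
\]

(i) We have $w_t-f_t\le\Lambda t+C$. The mean value inequality on coordinate balls of radius $r=e^{-Mt/\alpha}$ gives
\[
w_t\le f_t+C+Ce^{Mt}r^\alpha+C(1+t)e^{-at}r^{-2n}\le u_t+C,
\]
since $a>2nM/\alpha$.

(ii) We compare with the solution of an auxiliary equation, in the manner of \cite{GLZ}. Choose $q\in(1,p)$ and $\gamma>0$ with $a(1/q-1/p)>M+\gamma$. By H\"older's inequality, $e^{\gamma t}\mathbf 1_{Z_t}F_t\to0$ in $L^q$. So for large $t$ there is a $c_t\in(0,1]$ such that $(e^{\gamma t}\mathbf 1_{Z_t}F_t+c_t)\omega^n$ has the same mass as $\omega^n$. These densities are bounded in $L^q$. By Ko\l odziej's theorem \cite{Kol}, this measure equals $MA(\rho)$ for some $\rho\in\PSH$ with $-C\le\rho\le0$, where $C$ is independent of $t$.

Let $\theta=e^{-\gamma t/n}$ and $h=(1-\theta)\max\{w_t,u_t\}+\theta\rho$. Since $u_t\ge0$, the set $\{u_t<h\}$ lies in $Z_t$. On this set
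\[
MA(h)\ge\theta^nMA(\rho)=MA(u_t)+\theta^nc_t\omega^n.
\]
The comparison principle says that $\int_{\{u_t<h\}}MA(h)\le\int_{\{u_t<h\}}MA(u_t)$. So $\{u_t<h\}$ has zero volume, and is therefore empty. Thus $w_t\le u_t+\theta(\Lambda t+C)\le u_t+C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Assume (i). Propositions \ref{space} and \ref{time} bound the second derivatives along $X$ and in $t$. Since the complex Hessian of $g_k+u$ is semipositive, its mixed entries satisfy
\[
|\partial\dot u_t|^2\le C\|\ddot u\|_\infty(1+\|\nabla^2u_t\|_\infty).
\]
As $\dot u_t$ is real, this bounds all mixed real derivatives, and (ii) follows. Clearly (ii) implies (iii) and (iv). Each of these implies (i) by Proposition \ref{lower}, where for (iii) we take $f_t=u_t$. Taking $f_t=\widehat\psi_t$ gives the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For (i), let $A$ decrease to $\cA$ in Proposition \ref{space}. The lower bound in (ii) is Proposition \ref{lower}(ii). For the upper bound we may assume $\cA<\infty$. If $\beta'>\beta$ then $c_1(X)+\beta'[\omega]$ is a K\"ahler class, so there is a volume form with $\Ric(dV)\ge-\beta'\omega$. Proposition \ref{density} gives $\|F_t\|_{L^\infty}\le Ce^{(A+\beta'\Lambda)t}$ for any $A>\cA$. Finally $\|F_t\|_{L^p}\le C\|F_t\|_{L^\infty}^{1-1/p}$, because $\|F_t\|_{L^1}$ is constant.
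\end{proof}

\section{Filtrations defined by valuations}\label{filtrations}

Let $\omega$ be the curvature of a hermitian metric on $L$, and take $\phi=0$. For a bounded multiplicative filtration $\mathcal F$, it is shown in \cite[Section 7]{RWN} that
\[
\psi_\lambda={\sup}^*\{k^{-1}\log|s|^2:\ k\ge1,\ s\in\mathcal F_{k\lambda}H^0(kL),\ \sup|s|\le1\}
\]
is a test curve and that $\widehat\psi_t$ is a weak geodesic ray. Applying \eqref{convex} to this ray shows that $\phi_\lambda+t\lambda\le\widehat\psi_t$, so $\widehat\psi_t=\widehat\phi_t$. Let $\mathfrak a_{k,\lambda}$ be the base ideal of $\mathcal F_{k\lambda}H^0(kL)$. By \eqref{schwarz},
\[
\nu_E(\psi_\lambda)=\inf_kk^{-1}\ord_E(\mathfrak a_{k,\lambda}).
\]

We recall from \cite{JM} that the log discrepancy of a valuation $v$ is
\begin{equation}\label{defA}
A_X(v)=\sup\sum_jv(D_j)A_{D_j}.
\end{equation}
The supremum is over smooth projective birational models $Y\to X$ with a simple normal crossing divisor $\sum D_j$ that contains the exceptional locus. This agrees with the earlier definition for divisorial valuations. If the pullback of an ideal $\mathfrak b$ defines a divisor supported on $\sum D_j$, then $v(\mathfrak b)=\sum v(D_j)\ord_{D_j}(\mathfrak b)$.

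From now on $\mathcal F$ is given by \eqref{filt}. It is clearly multiplicative. It is bounded because the $c_i$ are bounded below, and $v(s)\le A_X(v)/\operatorname{lct}(s)\le CkA_X(v)$ for nonzero $s\in H^0(kL)$.

\begin{lemma}\label{extend}
Let $\lambda<\lambda_c$, $m\ge1$ and $\eps\ge0$. Let $\mathfrak b$ be a nonzero ideal with $m^{-1}\ord_E(\mathfrak b)+\eps A_E\ge\nu_E(\psi_\lambda)$ for all $E$. Then $m^{-1}v_i(\mathfrak b)+\eps A_X(v_i)\ge\lambda-c_i$ for all $i$.
\end{lemma}

\begin{proof}
Fix $l\ge1$. The multiplier ideals of $\mathfrak a_{k,\lambda}^{l/k}$ increase when $k$ is replaced by a multiple. So they have a largest member $\mathfrak j$, attained at some $k$. By \eqref{demailly},
\[
k^{-1}\ord_E(\mathfrak a_{k,\lambda})-l^{-1}A_E\le l^{-1}\ord_E(\mathfrak j)\le\nu_E(\psi_\lambda).
\]
Hence $m^{-1}\ord_E(\mathfrak b)+(\eps+l^{-1})A_E\ge k^{-1}\ord_E(\mathfrak a_{k,\lambda})$. Apply this to the divisors $D_j$ of a log resolution of both ideals, multiply by $v_i(D_j)$ and sum. This gives
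\[
m^{-1}v_i(\mathfrak b)+(\eps+l^{-1})A_X(v_i)\ge k^{-1}v_i(\mathfrak a_{k,\lambda})\ge\lambda-c_i.
\]
Now let $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We show that the test curve is $A$-tame. Let $\chi\le0$, $\chi\not\equiv-\infty$, satisfy \eqref{tame}. By \eqref{demailly} and Lemma \ref{extend},
\[
v_i(\mathcal I(m\chi))\ge m(\lambda-c_i-\eps A)-A.
\]
By Nadel vanishing and Castelnuovo-Mumford regularity, there is an $m_0$ such that $(m+m_0)L\otimes\mathcal I(m\chi)$ is globally generated for all $m$ (see \cite{Dem}). Its sections lie in $\mathcal F_{(m+m_0)\mu_m}$, where
\[
(m+m_0)\mu_m=m(\lambda-\eps A)-A+m_0\inf c_i.
\]
Therefore $\chi\le\frac m{m+m_0}\chi\preceq\frac m{m+m_0}\chi^{(m)}\preceq\psi_{\mu_m}$. Since $\mu_m\to\lambda-\eps A$, this proves tameness, and $\cA\le A$ by Proposition \ref{contract}.

Now take a single valuation $v$. We may assume $c=0$, and then $\lambda_c>0$. Let $A'>\cA$. Take $Y$ and $D_j$ as in \eqref{defA}, and put $Z=\sum A_{D_j}D_j$. As $Y$ is the blowup of an ideal, there is an effective divisor $G$ on $Y$ such that $-G$ and $-G-Z$ are globally generated over $X$. Pushing forward gives ideals $\mathfrak b$ and $\mathfrak a$ on $X$ whose pullbacks define $G$ and $G+Z$. So
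\[
v(\mathfrak a)-v(\mathfrak b)=v(Z),\qquad\ord_E(\mathfrak a)-\ord_E(\mathfrak b)\le A_E\quad\text{for all }E.
\]
Choose $k$ so large that $kL\otimes\mathfrak a$ and $kL\otimes\mathfrak b$ are globally generated and $\lambda:=v(\mathfrak a)/k<\lambda_c$. Let $\chi=k^{-1}\log\sum|s_j|^2$, where the $s_j$ generate $kL\otimes\mathfrak b$. Since $\mathfrak a\subset\mathfrak a_{k,\lambda}$, we have $\nu_E(\chi)\ge\nu_E(\psi_\lambda)-A_E/k$ for all $E$. Using a presentation with log discrepancies at most $A'$, we deduce that $\chi\preceq\phi_{\lambda-A'/k}$. Lemma \ref{extend} with $\eps=0$ then gives $v(\mathfrak b)/k\ge\lambda-A'/k$, that is, $v(Z)\le A'$. By \eqref{defA}, $A_X(v)\le\cA$.
\end{proof}

\begin{example}\label{hirz}
Let $(X,L)$ be the Hirzebruch surface whose polygon has vertices $(0,0)$, $(1,0)$, $(m+1,1)$, $(0,1)$. Let $v$ be the order of vanishing at the fixed point corresponding to $(0,0)$, so $\cA=2$. The ray from a torus invariant metric is its pullback under $(z_1,z_2)\mapsto e^{t/2}(z_1,z_2)$. The fixed point corresponding to $(1,0)$ has local coordinates $z_1^{-1}$ and $z_1^mz_2$, so $F_t=e^{mt}$ there. Thus the equality in Theorem \ref{main2}(ii) fails for $m\ge3$, which is exactly when $c_1(X)$ is not nef.
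\end{example}

\section{Two counterexamples}\label{examples}

Both examples use the following observation. Suppose that $a>0$, and that $\psi_\lambda$ has Lelong number at least $a(\lambda-c)$ at a point $x$ for all $\lambda$. Then
\begin{equation}\label{pole}
\widehat\phi_t(x)\le\phi(x)+ct.
\end{equation}
Indeed, on a coordinate ball of radius $\rho$ about $x$, the maximum principle gives $\phi_\lambda-\phi\le a(\lambda-c)^+\log(|z|^2/\rho^2)+O(\rho)$. So near $x$ we have $\phi_\lambda+t\lambda\le\phi+ct+O(\rho)$ for all $\lambda$, and we let $\rho\to0$.

\subsection{A discontinuous ray}

\begin{proof}[Proof of Theorem \ref{main4}(i)]
Let $\omega$ be the Fubini-Study form and $\phi=0$. Let $x_j=[1:q_j:0]$, $j\ge1$, be dense in the line $\{z_2=0\}$. Define
\[
\mathcal F_\lambda H^0(\mathcal O(k))=\{s:2^j\ord_{x_j}(s)\ge\lambda\text{ for all }j\}.
\]
This filtration is multiplicative, and it is bounded since $\ord_{x_1}(s)\le k$ for $s\neq0$. By \eqref{pole}, $\widehat\phi_t(x_j)\le0$ for all $j$.

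Let $\ell_j=(z_1-q_jz_0)/\sqrt{1+|q_j|^2}$. The section $s_N=z_2\prod_{j\le N}\ell_j^{2^{N-j}}$ has degree $2^N$, and vanishes to order at least $2^{N-j}$ at every $x_j$. So it lies in $\mathcal F_{2^N}$. The functions $2^{-N}\log|s_N|^2$ converge in $L^1$ to $\chi=\sum2^{-j}\log|\ell_j|^2\in\PSH$, and their suprema converge by Hartogs' lemma. Hence $\chi-\sup\chi\le\psi_1$.

Replacing $z_2$ by $0$ does not decrease the pointwise norm of any $\ell_j$. So $\chi$ attains its maximum at a point $x$ of the line, and there $\widehat\phi_t(x)\ge t$. Since $x$ is a limit of points $x_j$, the function $\widehat\phi_t$ is discontinuous for every $t>0$.
\end{proof}

This filtration has the form \eqref{filt} with each $A_X(v_i)$ finite. So the uniform bound in Theorem \ref{main3} cannot be omitted.

\subsection{Dependence on the starting point}

We regard metrics on $\mathcal O(d)\to\mathbb P^1$, with $d$ large, as subharmonic functions on $\mathbb C$. A smooth strictly subharmonic function near a closed disc extends from that disc to a K\"ahler potential once $d$ is large, by taking a regularized maximum with $d\log(1+|z|^2)-C$.

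Let $x_0=1/4$ and $x_j=1/4+2^{-j-3}$ for $j\ge1$. Put $a_j=2^{-j-1}$ and $S=\{x_j:j\ge0\}$. For a number $\Lambda\in(1,2)$ to be chosen, take a test curve with $\lambda_c=\Lambda$ whose singularities for $\lambda\le\Lambda$ lie in $S\cup\{0\}$ and are those of
\[
\lambda^+\log|z|^2+(\lambda-1)^+\sum_ja_j\log|z-x_j|^2.
\]
The ray will be regular for a starting point with $S\subset\{\phi_1<\phi\}$, and irregular for one where $S$ lies outside this set. We design the first potential from a family of domains, as in the Hele-Shaw constructions of \cite{RWN3}. Related regular geodesics with wild singularities at infinity appear in \cite{DM}.

\begin{proof}[Proof of Theorem \ref{main4}(ii)]
\emph{The irregular ray.} Let $\phi'=128|z|^2$ on the unit disc, and fix $j\ge1$. Let $G_j\le0$ be the product of $\sum_{i\ne j}a_i\log|z-x_i|^2$ with a cutoff function that equals $1$ near $S\setminus\{x_j\}$ and is supported in $\{|z-1/4|<1/8\}\setminus\{x_j\}$. Write $y=128|z-x_j|^2$. With the notation \eqref{mnu}, consider
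\[
\phi'+m_{1+s}(128|z|^2)+m_{a_js}(y)+sG_j.
\]
For small $s>0$ the last three terms have disjoint supports, and this function is a candidate for $\phi'_{1+s}$. For $z$ near $x_j$ we choose $s$ with $a_js=e^{t/a_j}y$, and find
\[
\widehat{\phi'}_t-\phi'-t\ge128(e^{t/a_j}-1)|z-x_j|^2.
\]
By \eqref{pole} and upper semicontinuity, the left hand side vanishes at $x_j$. Since $a_j\to0$, it is not $C^{1,1}$ for any $t>0$.\medskip

\emph{Construction of $\phi$.} Let
\[
q(z)=\log|z|^2+\sum_ja_j\log\Big|\frac{z-x_j}{1-x_jz}\Big|^2.
\]
On $\{|z|<2\}$ this is harmonic away from $S\cup\{0\}$, and tends to $-\infty$ at that set. It is negative in the unit disc and vanishes on the unit circle, and $q\ge\log|z|^2$ for $1\le|z|<2$. We look for a function
\[
H(z,s)=1+\log|z|^2+sq(z)+s^2h_2(z)+\sum_{k\ge3}\theta(s/\eps_k)s^kh_k(z)
\]
whose critical value in $s$, denoted $\Phi(z)$, agrees with $|z|^2$ to infinite order along the circle. Here each $h_k$ is smooth, and harmonic near the closed unit disc. The cutoff $\theta$ is supported in $[-1,1]$ and equals $1$ near $0$.

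Without the sum, the critical value is $1+\log|z|^2-q^2/(4h_2)$. This equals $|z|^2+O(q^3)$ for a unique choice of $h_2$ on the circle, and that choice is negative and real analytic. For $k\ge3$, adding the term $s^kh_k$ changes the critical value by $(-q/2h_2)^kh_k+O(q^{k+1})$. So we can choose the boundary values of $h_3,h_4,\dots$ in turn, each removing the error of order $q^k$. These boundary values are real analytic, so they extend harmonically to a neighbourhood of the closed disc.

As in Borel's lemma, let the $\eps_k$ decrease so fast that the sum converges in $C^\infty$ and has small $C^2$ norm. Then $-C\le\partial_s^2H\le-C^{-1}$ for $|z|\le1+r$, with some $r>0$. For small $s\ge0$ the set
\[
\Omega_s=\{|z|<1+r:\partial_sH(z,s)<0\}
\]
contains the open unit disc and lies in $\{|z|\le1+C's\}$. The constants do not grow when the $\eps_k$ are decreased. So we may also arrange that $h_k$ is harmonic on $\{|z|<1+2C'\eps_k\}$. Then $H(\cdot,s)$ is harmonic near $\overline\Omega_s$, away from $S\cup\{0\}$.

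Let $\phi=|z|^2$ on the unit disc and $\phi=\Phi=\max_sH$ for $1\le|z|\le1+r$. After shrinking $r$ this is smooth and strictly subharmonic, and we extend it to a K\"ahler potential. Choose $\Lambda$ so close to $1$ that $\overline\Omega_{\Lambda-1}\subset\{|z|<1+r\}$.\medskip

\emph{The regular ray.} For $0\le\lambda\le1$ we have $\phi_\lambda=\phi+m_\lambda(|z|^2)$. For $0<s\le\Lambda-1$, we claim that $\phi_{1+s}$ equals $H(\cdot,s)$ on $\Omega_s$ and $\phi$ elsewhere. Indeed $H(\cdot,s)\le\phi$ on $\{|z|<1+r\}$, with equality on $\partial\Omega_s$. So the glued function is subharmonic, and it has the right singularities. It dominates every other candidate by the maximum principle on $\Omega_s$.

Thus for $|z|<1+r$ and $z\notin S\cup\{0\}$ we have $\partial_\lambda\phi_\lambda=\min\{p,0\}$, where $p=\log(|z|^2/\lambda)$ for $\lambda<1$ and $p=\partial_sH(z,\lambda-1)$ for $\lambda>1$. By concavity,
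\[
\sup_\lambda\{\phi_\lambda+t\lambda\}=\phi+J(z,t)-J(z,0),\qquad J(z,t)=\int_0^\Lambda(p+t)^+d\lambda.
\]
The integral over $[0,1]$ is $y$ if $y\le1$ and $1+\log y$ otherwise, where $y=e^t|z|^2$. This is locally $C^{1,1}$.

For $t\le T$, the integral over $[1,\Lambda]$ vanishes near $S\cup\{0\}$, because $p\le q$. Elsewhere $p$ is smooth with $\partial_\lambda p\le-C^{-1}$. So the integrand is supported on $[1,\sigma(z,t)]$, where $\sigma$ is the zero of $p+t$ truncated to $[1,\Lambda]$, a locally Lipschitz function. The gradient of this integral is $\int_1^{\sigma}\nabla_{z,t}(p+t)\,d\lambda$, which is again locally Lipschitz.

Hence $J$ is locally $C^{1,1}$, and the formula above equals $\widehat\phi_t$ on all of $\{|z|<1+r\}$. Outside $\overline\Omega_{\Lambda-1}$ we have $\widehat\phi_t=\phi+\Lambda t$. So the ray is $C^{1,1}$ on $\mathbb P^1\times[0,T]$.
\end{proof}

By Theorem \ref{main1} this test curve has $\cA=\infty$, and the $C^{1,1}$ norm of the regular ray grows faster than any exponential.

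\end{document}
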